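\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}

\title{Fair division by balanced basis exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goods are to be divided so that every bundle is independent in a given matroid. We show that if the matroid is representable in characteristic zero, then three agents have an allocation that is envy-free up to one good, provided that one of them has a binary valuation. The other two need only be monotone. This settles the three-agent binary case for these matroids, and in particular for graphs. The proof uses the Grassmann--Pl\"ucker relations to interchange two bases while keeping a prescribed set almost evenly shared between them. The same tool balances a set and a weight function simultaneously, with the best possible constants.
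\end{abstract}

\heading{I. Statement of result.}

Let $M$ be a matroid on a finite set $E$ of goods. An {\bf allocation} to $k$ agents is an ordered partition $(B_1,\dots,B_k)$ of $E$ into independent sets, called {\bf bundles}. No good may be left over. For instance, when $E$ is the edge set of a graph, an allocation is a decomposition of the graph into $k$ forests.

Each agent $i$ has a {\bf valuation} $v_i$, a real function on the subsets of $E$. All valuations are assumed {\bf monotone}: $X\subseteq Y$ implies $v(X)\le v(Y)$. A valuation is {\bf binary} if $v(X)=|X\cap S|$ for some set $S$. We write $X+a$ and $X-a$ for the addition and removal of one element, and we put
\[
v^-(X)=\min_{a\in X}v(X-a),\qquad v^-(\emptyset)=v(\emptyset).
\]
An allocation is {\bf envy-free up to one good (EF1)} if $v_i(B_i)\ge v_i^-(B_j)$ for all $i$ and $j$.

\medskip\noindent
{\bf Theorem 1:} Let $M$ be representable over a field of characteristic zero, and suppose that its ground set can be partitioned into $k\ge3$ independent sets. Let two agents have arbitrary monotone valuations, and let the other $k-2$ share a binary valuation. Then there is an EF1 allocation. In particular, three agents have an EF1 allocation as soon as one of their valuations is binary.
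\medskip

We add four remarks.

(1) The study of EF1 under a matroid constraint was begun by Biswas and Barman [5], who proved existence for additive valuations under partition matroids. Existence under every matroid is an open problem; see [7, Open Question 3]. For two agents with additive valuations it was proved in characteristic zero by Oki and Schwarcz [12]. B\'erczi, Liu, Reis and Tarnawski [3] proved it for every matroid when all agents have the same additive valuation, and this also covers two different agents, by cut and choose.

(2) Much less is known for three agents who disagree. Dror, Feldman and Segal-Halevi [8] treated three binary valuations under a base-orderable matroid. Laminar matroids, which are base-orderable, have been handled for wider classes of valuations; see [6] and [9]. Results for other classes in [6] need more than the existence of a partition into $k$ independent sets. Base-orderability fails already for the forests of $K_4$, and as far as we know the case of three binary valuations was open even for graphs.

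(3) The hypothesis on $M$ holds for all graphic, cographic, regular, transversal and laminar matroids, and for all gammoids.

(4) Theorem 1 does not solve the general problem. We have not been able to dispense with either the binary agent or the hypothesis on the field.

\heading{II. Reduction to an exchange property.}

We may assume that $E$ is a disjoint union of $k$ bases. Indeed, start from any allocation, and complete each bundle to a basis using new parallel copies of existing goods. The enlarged matroid is representable over the same field. Extend each valuation by ignoring the copies. By monotonicity, deleting the copies from an EF1 allocation leaves an EF1 allocation.

Call a partition of $E$ into bases {\bf $S$-equitable} if the numbers $|B_j\cap S|$ differ by at most one. We use the following theorem of Akrami, Liu, Raj and V\'egh [1].

\begin{quote}
If the ground set of a matroid can be partitioned into $k$ bases, then for every subset $S$ it has an $S$-equitable partition into $k$ bases.
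\end{quote}

We shall move two bundles at a time. Consider a matroid of rank $r$ on $2r$ elements, and write $\bar A$ for the complement of a set $A$. A {\bf block} is a set $A$ such that $A$ and $\bar A$ are both bases. Two sets differ by a {\bf swap} if they have the form $A$ and $A-a+b$.

\medskip\noindent
{\bf Theorem 2:} Let $M$ be a matroid of rank $r$ on $2r$ elements, representable over a field of characteristic zero. Let $S$ be a set of elements, put $m=\lfloor |S|/2\rfloor$, and let $A$ be a block with $|A\cap S|=m$.

(a) There is a sequence of blocks from $A$ to $\bar A$ in which consecutive terms differ by a swap, and every term has $m$ or $m+1$ elements in $S$.

(b) If $|S|$ is even, there is also a sequence of blocks from $A$ to $\bar A$ in which consecutive terms $X,X'$ satisfy $|X\setminus X'|\le2$, and every term has exactly $m$ elements in $S$.
\medskip

When $|S|$ is odd, (a) also holds for a block with $m+1$ elements in $S$: apply it to the complement and read the sequence backwards.

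Oki and Schwarcz [12] proved that in characteristic zero some sequence of swaps leads from $A$ to $\bar A$ through blocks. What is new in Theorem 2 is the control over $S$.

We now deduce Theorem 1. The argument is a discrete moving-knife procedure in the manner of [2] and [4]: one agent is kept content throughout, a second calls a halt, and a third chooses.

Proof of Theorem 1: Say that a bundle $B_j$ of a partition is {\bf acceptable} to a valuation $v$ if $v(B_j)\ge v^-(B_l)$ for all $l$. An allocation is EF1 exactly when every agent's own bundle is acceptable to her. A most valuable bundle is always acceptable. For the binary valuation given by $S$, a bundle is acceptable exactly when no other bundle exceeds it by two or more elements of $S$.

Let agents 1 and 2 be the unrestricted agents, and put $v=v_1$. It is enough to find a partition into bases with these two properties:

\begin{enumerate}
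\item[(i)] the first bundle and at least one other are acceptable to $v$;
\item[(ii)] every bundle, except possibly the first, is acceptable to the binary valuation.
\end{enumerate}

Given such a partition, agent 2 takes a bundle that she values most. Agent 1 takes the first bundle if it is still available, and another acceptable bundle if it is not. In either case the first bundle is gone, so the remaining agents may take the rest in any order.

Call a partition {\bf lopsided} if $v^-(B_1)>v(B_l)$ for all $l\ne1$. If $B_1$ is acceptable to $v$ and the partition is not lopsided, then (i) holds. For if $B_l$ is the most valuable of the other bundles, then $v(B_l)\ge v^-(B_1)$, and $v(B_l)\ge v(B_j)\ge v^-(B_j)$ for all $j\neq1$.

Start with an $S$-equitable partition, numbered so that $B_1$ is most valuable to $v$. It satisfies (ii). If it is not lopsided we are done, so suppose that it is. We claim that, after renumbering $B_2,\dots,B_k$, there is a sequence of partitions into bases from $(B_1,B_2,B_3,\dots)$ to $(B_2,B_1,B_3,\dots)$ such that each step is a swap between the first two bundles and every term satisfies (ii). There are two cases, and in both we apply Theorem 2(a) to the restriction of $M$ to $B_1\cup B_2$.

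If the numbers $|B_j\cap S|$ are not all equal, let $B_2$ be a bundle whose number differs from that of $B_1$. Then $B_1\cup B_2$ has an odd number of elements in $S$, and every partition in the resulting sequence is $S$-equitable.

If the numbers are all equal to $m$, take $A=B_2$. Along the sequence, the second bundle has $m$ or $m+1$ elements of $S$, the first has $m$ or $m-1$, and all the others have $m$. So (ii) holds throughout. This proves the claim.

The last partition of the sequence is not lopsided, since $v^-(B_2)\le v(B_2)<v(B_1)$. Let $(C_1',C_2',B_3,\dots)$ be the first one that is not lopsided, and let $(C_1,C_2,B_3,\dots)$ be its predecessor. Write $C_1'=C_1-a+b$ and $C_2'=C_2-b+a$. Then
\[
v(C_1')\ge v(C_1-a)\ge v^-(C_1)>v(C_2)\ge v(C_2'-a)\ge v^-(C_2').
\]
Also $v(C_1')\ge v^-(C_1)>v(B_l)\ge v^-(B_l)$ for $l\ge3$. Hence $C_1'$ is acceptable to $v$, and this partition satisfies both (i) and (ii). $\Box$

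\heading{III. Translation into determinants.}

We turn to Theorem 2. Let $E$ now have $2r$ elements, listed in a fixed order, and represent $M$ by row vectors $x_e\in F^r$, where $F$ has characteristic zero. For $X\subseteq E$, let $p(X)$ be the determinant of the $2r$-by-$2r$ matrix whose row $e$ is $(x_e,0)$ if $e\in X$ and $(0,x_e)$ if $e\notin X$. It vanishes unless $|X|=r$. In that case it is, up to sign, the product of the maximal minors indexed by $X$ and $\bar X$. Thus $p(X)\neq0$ exactly when $X$ is a block.

For every $Z\subseteq E$ we have the Grassmann--Pl\"ucker relations
\begin{equation}
\sum_{a\in Z}p(Z-a)=0,\qquad \sum_{a\notin Z}p(Z+a)=0. \label{gp}
\end{equation}
To see the first, take the matrix that defines $p(Z)$ and add $t$ times the left half of its columns to the right half. The determinant is unchanged. Each row $(x_e,0)$ has become $(x_e,tx_e)$, so the coefficient of $t$ in the determinant is the first sum. The second relation follows by exchanging the roles of the two halves.

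Put $T=E\setminus S$ and $n=r-m$. Say that $X$ has {\bf type} $(|X\cap S|,|X\cap T|)$. Call the sets of type $(m,n)$ {\bf lower} and those of type $(m+1,n-1)$ {\bf upper}. A function on the sets of one type is always extended by zero to all other sets. For a function $f$ on the subsets of $E$, define
\[
(U_Sf)(Z)=\sum_{a\in Z\cap S}f(Z-a),\qquad
(D_Sf)(Z)=\sum_{a\in S\setminus Z}f(Z+a),
\]
and define $U_T$ and $D_T$ in the same way. Each operator with subscript $S$ commutes with each operator with subscript $T$.

We shall use (\ref{gp}) only where it involves nothing but lower and upper sets. That means the first relation for $Z$ of type $(m+1,n)$, and the second for $Z$ of type $(m,n-1)$. If $g$ and $h$ are the restrictions of $p$ to the lower and upper sets, these relations say that
\begin{equation}
U_Sg+U_Th=0,\qquad D_Tg+D_Sh=0. \label{two}
\end{equation}
For any $g$ and $h$ that satisfy (\ref{two}) we have $D_SU_Sg=-D_SU_Th=-U_TD_Sh=U_TD_Tg$. We record this as
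\begin{equation}
D_SU_Sg=U_TD_Tg. \label{one}
\end{equation}
These few equations already force a symmetry under complementation.

\medskip\noindent
{\bf Theorem 3:} Let $g$ be any $F$-valued function on the lower sets that satisfies (\ref{one}).

(a) If $|S|$ is even, then $g(\bar X)=(-1)^rg(X)$ for every lower set $X$.

(b) If $|S|$ is odd, and $h$ is a function on the upper sets with $U_Sg+U_Th=0$, then $h(\bar X)=(-1)^rg(X)$ for every lower set $X$.
\medskip

To pass from Theorem 3 to Theorem 2 we restrict $p$ to a connected component. This device is due to Oki and Schwarcz [12], who apply it to the graph of all blocks, where all of the relations (\ref{gp}) are available.

Proof of Theorem 2: For (a), let $\mathcal C$ be the set of blocks that can be reached from $A$ by swaps through lower and upper blocks. Let $g$ and $h$ agree with $p$ on the lower and upper members of $\mathcal C$, respectively, and vanish elsewhere. In each of the relations that make up (\ref{two}), the nonzero terms come from lower or upper blocks, any two of which differ by a swap. So either all of these blocks lie in $\mathcal C$ or none does. Hence the new $g$ and $h$ still satisfy (\ref{two}), and therefore (\ref{one}). Since $g(A)\ne0$, Theorem 3 shows that $g(\bar A)$ or $h(\bar A)$ is nonzero. Thus $\bar A\in\mathcal C$.

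For (b), let $\mathcal C$ be the set of lower blocks that can be reached from $A$ through lower blocks, by steps that exchange at most two elements. The restriction of $p$ to all lower sets satisfies (\ref{one}). When (\ref{one}) is evaluated at a set $X$, it involves only $X$ itself and sets that differ from $X$ by a swap. Any two such sets $Y,Y'$ satisfy $|Y\setminus Y'|\le2$, so again the blocks among them all lie in $\mathcal C$ or all lie outside it. Hence the restriction of $p$ to $\mathcal C$ satisfies (\ref{one}). By Theorem 3(a), $\bar A\in\mathcal C$. $\Box$

\heading{IV. End of the proof.}

Theorem 3 follows from the classical description of the functions on the $t$-element subsets of a finite set (see, for example, [10]). We include a proof of the part that we need.

Let $W$ be a set with $N$ elements. A {\bf difference product} of degree $i$ on $W$ is a function
\[
\phi(X)=\prod_{s=1}^{i}\bigl({\bf 1}_X(a_s)-{\bf 1}_X(b_s)\bigr),\qquad X\subseteq W,
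\]
where $a_1,b_1,\dots,a_i,b_i$ are distinct elements of $W$. Thus $0\le i\le N/2$, and the product of degree 0 is the constant 1. Clearly
\begin{equation}
\phi(W\setminus X)=(-1)^i\phi(X). \label{sign}
\end{equation}
Write $\phi_t$ for the restriction of $\phi$ to the $t$-element sets, with $\phi_{-1}=\phi_{N+1}=0$.

\medskip\noindent
{\bf Lemma:} For a difference product $\phi$ of degree $i$ and for $-1\le t\le N$,
\begin{equation}
U_W\phi_t=(t+1-i)\,\phi_{t+1},\qquad D_W\phi_{t+1}=(N-t-i)\,\phi_t. \label{ud}
\end{equation}
Moreover, for $0\le t\le N$, the functions $\phi_t$ span the space of all $F$-valued functions on the $t$-element subsets of $W$.
\medskip

Proof: Evaluate $U_W\phi_t$ at a set $X$ of size $t+1$. Suppose first that $X$ contains exactly one element of each pair $\{a_s,b_s\}$. Removing one of these $i$ elements gives 0, and removing any of the other $t+1-i$ elements gives $\phi(X)$. In every other case $\phi(X)=0$. If $X$ misses some pair, all the terms vanish. If $X$ contains some pair, only the two removals from that pair can contribute, and they cancel. This proves the first formula, and the second follows from it by complementation.

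For the spanning statement we use induction on $N$. The cases $t=0$ and $t=N$ are trivial, so let $0<t<N$. Suppose that a function $f$ on the $t$-element sets satisfies $\sum_Xf(X)\phi(X)=0$ for every $\phi$. We must show that $f=0$. Given distinct $a,b\in W$, define
\[
f'(Y)=f(Y+a)-f(Y+b)
\]
on the $(t-1)$-element subsets of $W-a-b$. For every difference product $\phi'$ on $W-a-b$,
\[
\sum_Yf'(Y)\phi'(Y)=\sum_Xf(X)\bigl({\bf 1}_X(a)-{\bf 1}_X(b)\bigr)\phi'(X\setminus\{a,b\})=0.
\]
By induction $f'=0$. So $f$ is unchanged by swaps, and is therefore constant. Taking $\phi=1$ shows that $\binom Nt$ times this constant is zero, and so $f=0$. $\Box$

Proof of Theorem 3: If $\phi$ and $\psi$ are difference products on $S$ and $T$, write $\phi\psi$ for the function $X\mapsto\phi(X\cap S)\psi(X\cap T)$. By the Lemma, $g$ is a linear combination of functions $\phi_m\psi_n$. Suppose that $\phi$ has degree $i$ and $\psi$ has degree $j$. By (\ref{ud}), $\phi_m\psi_n$ is multiplied by
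\[
\lambda=(m+1-i)(|S|-m-i)\quad\mbox{under }D_SU_S,
\]
and by
\[
\mu=(n-j)(|T|-n+1-j)\quad\mbox{under }U_TD_T.
\]
Group the terms of $g$ according to the integer $\lambda-\mu$. Distinct integers remain distinct in $F$, so the groups lie in distinct eigenspaces of $D_SU_S-U_TD_T$. By (\ref{one}), every group with $\lambda\ne\mu$ sums to zero. We may therefore assume that $\lambda=\mu$ in every term.

Suppose that $|S|$ is even, so that $|S|=2m$ and $|T|=2n$. Then
\[
\lambda=(m-i)(m-i+1),\qquad \mu=(n-j)(n-j+1),
\]
with $i\le m$ and $j\le n$. So $\lambda=\mu$ forces $m-i=n-j$, and hence $i+j\equiv m+n=r\pmod 2$. Part (a) now follows from (\ref{sign}).

Suppose that $|S|$ is odd, so that $|S|=2m+1$ and $|T|=2n-1$. Then
\[
\lambda=(m+1-i)^2,\qquad \mu=(n-j)^2,
\]
with $i\le m$ and $j\le n-1$. So $\lambda=\mu$ forces
\begin{equation}
m+1-i=n-j, \label{match}
\end{equation}
and hence $i+j\equiv r+1\pmod2$. Write $g=\sum c\,\phi_m\psi_n$, and with the same coefficients put
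\[
h'=\sum c\,\phi_{m+1}\psi_{n-1}.
\]
The complement of a lower set $X$ is upper, and (\ref{sign}) gives $h'(\bar X)=(-1)^{r+1}g(X)$. It remains to show that $h=-h'$.

By (\ref{ud}) and (\ref{match}),
\[
U_Sg=\sum c\,(m+1-i)\,\phi_{m+1}\psi_n=\sum c\,(n-j)\,\phi_{m+1}\psi_n=U_Th'.
\]
Hence $U_T(h+h')=0$. But $U_T$ is injective on the functions on upper sets. Indeed, that space is spanned by all the functions $\phi_{m+1}\psi_{n-1}$, and $D_TU_T$ multiplies each of them by the corresponding number $(n-j)^2$, which is not zero. So $h=-h'$, which proves (b). $\Box$

With this, Theorems 2 and 1 are established as well.

\heading{V. Two further applications.}

Akrami, Liu, Raj and V\'egh [1] showed that any two \emph{disjoint} sets can be shared out by a single partition into bases, the first to within one element and the second to within two. By [3] and [12], a single weight function can be shared out to within its largest value. In characteristic zero we can replace the second set by an arbitrary weight function. In particular, the two sets may overlap.

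\medskip\noindent
{\bf Theorem 4:} Let $M$ be representable over a field of characteristic zero, and let its ground set $E$ be a disjoint union of $k$ bases. Let $S\subseteq E$, and let $w:E\to[0,1]$. Then there is an $S$-equitable partition into bases $B_1,\dots,B_k$ such that
\[
|w(B_i)-w(B_j)|\le2\quad\mbox{for all }i,j.
\]
Moreover, the partition can be chosen so that $|w(B_i)-w(B_j)|\le1$ whenever $|B_i\cap S|\ne|B_j\cap S|$.
\medskip

Proof: Among the $S$-equitable partitions into bases, choose one that minimizes $\sum_jw(B_j)^2$. Given $i\ne j$, put $d=2$ if $|B_i\cap S|=|B_j\cap S|$, and $d=1$ otherwise. Suppose that $w(B_i)-w(B_j)>d$.

Apply Theorem 2 to the restriction of $M$ to $B_i\cup B_j$, using part (b) if $d=2$ and part (a) if $d=1$. We obtain a sequence of blocks from $B_i$ to $B_j$ in which each step exchanges at most $d$ elements, and so changes the weight by at most $d$. Each of these blocks, together with its complement in $B_i\cup B_j$, can replace $B_i$ and $B_j$ without destroying $S$-equitability.

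Let $X$ be the first block in the sequence with $w(X)<w(B_i)$. Then
\[
w(B_j)<w(B_i)-d\le w(X)<w(B_i).
\]
Replacing $B_i$ and $B_j$ by $X$ and its complement lowers the sum of squares, a contradiction. $\Box$

The constant 2 cannot be lowered. In the forest matroid of $K_4$ the blocks are the Hamiltonian paths. Such a path contains one of the three perfect matchings, its complement contains another, and only the third is split. Let $S$ be one perfect matching and let $w$ be the indicator function of a second. Then every $S$-equitable partition has a weight difference of 2.

This example shows that one cannot always make every bundle acceptable to two binary valuations at once. Nevertheless an EF1 allocation exists, however many agents hold each of them.

\medskip\noindent
{\bf Theorem 5:} Let $M$ be representable over a field of characteristic zero, and suppose that its ground set can be partitioned into $k$ independent sets. If the $k$ agents have binary valuations, of which at most two are distinct, then there is an EF1 allocation.
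\medskip

Proof: As in section II, we may assume that $E$ is a disjoint union of $k$ bases. Suppose that $\ell$ agents count the elements of $S$, and that the others count the elements of $R$. Take the partition given by Theorem 4, with $w$ the indicator function of $R$. Every bundle is acceptable to the $S$-agents. If the numbers $|B_j\cap R|$ differ by at most one, any assignment of the bundles is EF1.

Otherwise these numbers lie in a set $\{t-1,t,t+1\}$, and both extremes occur. Call a bundle {\bf rich} if it has $t+1$ elements of $R$, and {\bf poor} if it has $t-1$. Let there be $\alpha$ rich bundles and $\beta$ poor ones. By the last sentence of Theorem 4, each rich bundle has as many elements of $S$ as each poor bundle. Call this common number $m$. No bundle has more than $m+1$ elements of $S$.

If $\beta\le\ell$, give the poor bundles to $S$-agents and assign the others arbitrarily. Each $R$-agent then holds at least $t$ elements of $R$, and the allocation is EF1.

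If $\beta>\ell$, form $\min(\alpha,\beta)$ disjoint pairs, each consisting of a rich bundle and a poor one. For each pair, Theorem 2(a) gives a sequence of swaps that turns the rich bundle into the poor one. A swap changes the number of elements of $R$ by at most one, so at some moment both bundles have $t$ of them. Stop at that moment. One of the two bundles then has $m$ or $m+1$ elements of $S$, and the other has $m$ or $m-1$.

When all the pairs have been treated, either no rich bundle or no poor bundle remains. So every bundle is acceptable to the $R$-agents. It is still true that no bundle has more than $m+1$ elements of $S$. One bundle from each pair, and each unpaired rich or poor bundle, has at least $m$. That makes at least
\[
\min(\alpha,\beta)+|\alpha-\beta|=\max(\alpha,\beta)>\ell
\]
bundles acceptable to the $S$-agents. Give them $\ell$ of these, and give the rest to the $R$-agents. $\Box$

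\heading{VI. Open problems.}

The first problem is to remove the word ``binary'' from Theorem 1. Our proof of Theorem 2 depends on the fact that a swap inside $S$, or inside its complement, leaves $|A\cap S|$ unchanged. This is what allowed us to eliminate $h$ from (\ref{two}) and obtain an equation on a single layer. We know of no substitute when $|A\cap S|$ is replaced by a general weight.

The second problem is to remove the hypothesis on the field. Larson [11] has found a matroid over the field of two elements whose blocks are not all connected by swaps, so exchange properties of this kind call for some caution. Does Theorem 2 hold for all matroids? If it does not, do Theorems 1, 4 and 5?

Finally, the proof of Theorem 2 gives no useful bound on the length of the sequence. Can the allocation in Theorem 1 be found in polynomial time?

\heading{Bibliography}

\noindent
[1] H.\ Akrami, S.\ Liu, R.\ Raj, and L.\ A.\ V\'egh, Matroids are equitable, {\it Proceedings of the ACM--SIAM Symposium on Discrete Algorithms} (2026).

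\noindent
[2] J.\ B.\ Barbanel and S.\ J.\ Brams, Cake division with minimal cuts: envy-free procedures for three persons, four persons, and beyond, {\it Mathematical Social Sciences} {\bf 48}, 251--269 (2004).

\noindent
[3] K.\ B\'erczi, S.\ Liu, V.\ Reis, and J.\ Tarnawski, Weighted equitability and matroid-constrained discrepancy, arXiv:2608.13983 (2026).

\noindent
[4] V.\ Bil\`o, I.\ Caragiannis, M.\ Flammini, A.\ Igarashi, G.\ Monaco, D.\ Peters, C.\ Vinci, and W.\ S.\ Zwicker, Almost envy-free allocations with connected bundles, {\it Games and Economic Behavior} {\bf 131}, 197--221 (2022).

\noindent
[5] A.\ Biswas and S.\ Barman, Fair division under cardinality constraints, {\it Proceedings of the 27th International Joint Conference on Artificial Intelligence}, 91--97 (2018).

\noindent
[6] B.\ Cookson and N.\ Shah, Constrained fair allocations via partition matroid reductions, arXiv:2608.31121 (2026).

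\noindent
[7] B.\ Cookson, N.\ Shah, and P.\ Verma, Fair and efficient balanced allocations for additive valuations, arXiv:2608.06325 (2026).

\noindent
[8] A.\ Dror, M.\ Feldman, and E.\ Segal-Halevi, On fair division under heterogeneous matroid constraints, {\it Journal of Artificial Intelligence Research} {\bf 76}, 567--611 (2023).

\noindent
[9] M.\ Dupr\'e la Tour, Balanced fair division for three agents under general valuations and laminar constraints, arXiv:2608.09437 (2026).

\noindent
[10] Y.\ Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, {\it Electronic Journal of Combinatorics} {\bf 23}, P1.23 (2016).

\noindent
[11] M.\ Larson, Counterexamples to two conjectures about matroids, arXiv:2607.02208 (2026).

\noindent
[12] T.\ Oki and T.\ Schwarcz, Generalizing the multiple exchange property for matroid bases, arXiv:2511.16021 (2025).

\end{document}
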